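# Finite-Dimensional Dynamics in the Critical Collapse: a Convergent Galerkin Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Galerkin system for the spherical collapse of a massless scalar field and prove that, at every sufficiently high order $N$, it has a limit cycle. The cycle lies within $O(e^{-cN})$ of Choptuik's solution, and its echoing period converges at the same rate to $3.4454524022\ldots$ This result uses the computer-assisted construction of Reiterer and Trubowitz. Independently of that construction, we prove that the critical dynamics is finite-dimensional. Every smooth solution obeying a scale-invariant curvature bound, of any size, approaches a compact set of analytic solutions with finite fractal dimension and finitely many determining modes. The key step is a monotonicity formula showing that ingoing light rays define a convex map between outgoing cones. We also prove that subcritical solutions are approximated uniformly for all time, and that bounded truncated orbits have no spurious limits.

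---

How regular matter comes to form a singularity is a central question of General Relativity, and it is least understood on the borderline between collapse and dispersion. This paper concerns that borderline for a spherically symmetric massless scalar field.

Christodoulou proved that weak data disperse [1] and that concentrated data form black holes [2]. Choptuik [3] found numerically that the solutions between the two outcomes are discretely self-similar, and Gundlach [4] treated the critical solution as a limit cycle in phase space. Reiterer and Trubowitz [5] later proved that an analytic solution of this kind exists.

De Oliveira and Damião Soares [6] proposed to replace the field equations by finitely many ordinary differential equations, obtained by projecting on Hermite functions of $\ln r$. With four to six modes they observed dispersion, collapse and a limit cycle of period $\Delta u\approx3.55$. Their evidence was numerical. Moreover, a period in the retarded time $u$ changes under rescaling, so it is not an echoing period. Galerkin codes have since been developed further [7], and discontinuous Galerkin schemes are known to converge on finite intervals of regular evolution [8], but such estimates do not reach the critical solution. On the analytical side, Singh and Zheng [9] have described the dynamics near Christodoulou's self-similar naked singularities, which are not smooth. We know of no proof that finitely many modes govern a general class of smooth singularities, or that a truncation has a limit cycle converging to Choptuik's solution.

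Here we prove both statements, using variables that follow the shrinking scale of the collapse. Several tools are borrowed. Determining modes come from Foias and Prodi [10], and the dimension estimate adapts Ladyzhenskaya's argument for viscous fluids [11]. The passage from a nondegenerate solution to its approximations follows the pattern of [12]. In place of viscosity we use the damping of high derivatives at a repelling light cone, which also appears in [9]. The new ingredient is a proof that the cone repels, uniformly, without any assumption of smallness or self-similarity.

We normalize the field by $\mathrm{Ric}=2\,d\phi\otimes d\phi$ and use the line element

$$ds^2=-g\bar g\,du^2-2g\,du\,dr+r^2d\Omega^2,\qquad g=\bar g=1\ \text{ at } r=0. \tag{1}$$

Put $w=r\phi_r$, $h=\phi+w$ and $D=\partial_u-\frac12\bar g\,\partial_r$. The field equations are

$$r(\ln g)_r=w^2,\qquad (r\bar g)_r=g,\qquad Dh=\tfrac12\bar g_r w. \tag{2}$$

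They imply the remaining Einstein equations [1]. In particular the mass function, defined by $1-2m/r=\bar g/g$, satisfies $Dm=-(r^2/g)(D\phi)^2$.

As in Garfinkle's code [13], the outer boundary is an ingoing null ray $\mathcal C$, given by $r=R(u)$, on which no boundary condition is needed. We label the ingoing rays by $v$, with $v=0$ on $\mathcal C$ and $\lambda=\partial r/\partial v>0$ at fixed $u$. Let $v_c(u)<0$ label the ray that reaches the centre at time $u$. Our coordinates and unknowns are

$$t=-\ln(-v_c),\qquad y=1-v/v_c\in[0,1],\qquad U=(P,Q)=(\partial\ln\lambda,\ \partial h), \tag{3}$$

where $\partial=\partial_y$. The averages $A_jf(y)=\int_0^1\theta^jf(\theta y)\,d\theta$ satisfy

$$y\,\partial A_jf=f-(j+1)A_jf,\qquad \partial^kA_j=A_{j+k}\partial^k. \tag{4}$$

From $U$ we form

$$\begin{gathered}a=\exp\int_0^yP,\qquad \bar a=A_0a,\qquad \psi=\frac{A_1(\bar aQ)}{\bar a},\\ g=\exp\int_0^y\frac{y\psi^2a}{\bar a},\qquad f=ga\psi^2,\qquad B=\frac{yA_2f}{\bar a^2}.\end{gathered} \tag{5}$$

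If $\lambda_c$ is the central value of $\lambda$, then $\lambda=\lambda_ca$ and $r=e^{-t}\lambda_c\,y\bar a$. The identity $(rw)_r=rh_r$ gives $w=y\psi$. The first equation in (2) gives the stated $g$. The second gives $r(g-\bar g)=\int_0^r gw^2dr$, so that $B=(g-\bar g)/(y\bar a)$.

Since $dv_c/du=1/(2\lambda_c)$, we have $D=\frac{e^t}{2\lambda_c}\big(\partial_t-(1-y)\partial\big)$. The equations $D\lambda=-\frac12\bar g_r\lambda$ and $Dh=\frac12\bar g_rw$ become

$$\big(\partial_t-(1-y)\partial\big)\ln\lambda=-B,\qquad \big(\partial_t-(1-y)\partial\big)h=Bw. \tag{6}$$

Differentiating in $y$, we obtain the autonomous system

$$U_t=LU+F(U),\qquad L=(1-y)\partial-1,\qquad F=\big(-B_y,\ (Bw)_y\big), \tag{7}$$

in which, by (4),

$$B_y=\frac{f-2(a/\bar a)A_2f}{\bar a^2},\qquad w_y=Q-\frac{a\psi}{\bar a}. \tag{8}$$

Thus $F$ loses no derivatives. It is a smooth map on $C^k$ ($k\ge0$) and on $H^k$ ($k\ge1$), bounded with its derivatives on bounded sets, and $F(0)=F'(0)=0$. The system is locally well posed in these spaces. It commutes with the reflection $\iota(P,Q)=(P,-Q)$.

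Conversely, (6) at $y=0$ recovers the spacetime from an orbit, up to a rescaling and a constant in $\phi$. Lengths scale like $e^{-t}\lambda_c$. A periodic orbit is therefore a discretely self-similar solution, with echoing period

$$\Delta=\oint\big(1-P(t,0)\big)\,dt. \tag{9}$$

We now choose the projection. Fix $n\ge2$ and give $H^n(0,1)$ the inner product

$$\langle b,c\rangle=\sum_{k<n}\partial^kb(1)\,\partial^kc(1)+\int_0^1\partial^nb\;\partial^nc\,dy. \tag{10}$$

Its norm is written $\|\cdot\|$, and the $L^2$ norm $\|\cdot\|_2$. An orthonormal basis is given by $\chi_k=(y-1)^k/k!$ for $k<n$, followed by the $n$-fold integrals from $y=1$ of the normalized Legendre polynomials of $[0,1]$. Let $\Pi_N$ project on $\chi_0,\dots,\chi_N$. Since $L$ does not raise the degree of a polynomial, the Galerkin system for $U_N=\sum_{k\le N}c_k(t)\chi_k$, with $c_k\in\mathbb R^2$, is

$$\partial_tU_N=LU_N+\Pi_NF(U_N). \tag{11}$$

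The reason for the choice (10) is that $\partial^kL=(L-k)\partial^k$. One integration by parts then gives

$$\langle LW,W\rangle\le-\sum_{k<n}(k+1)|\partial^kW(1)|^2-\big(n+\tfrac12\big)\|\partial^nW\|_2^2\le-\|W\|^2. \tag{12}$$

Before describing the phase portrait we need three estimates. An orbit is called *complete* if it is defined for all $t\in\mathbb R$.

**Lemma 1.** *For each $M$ there is $n(M)$ with the following property. For $n\ge n(M)$ and $\rho>0$ there are $C$ and $N_0$ such that, whenever $\|U\|_\infty,\|V\|_\infty\le M+1$, $\|U\|,\|V\|\le\rho$ and $W=U-V\in H^{n+1}$,*

$$\langle LW+F(U)-F(V),W\rangle\le-\|W\|^2+C\|W\|\min\big(\|W\|_2,\|\Pi_{N_0}W\|\big). \tag{13}$$

*Proof.* The map $F$ is built from $P,Q,y$ by sums, products, averages, antiderivatives, exponentials and the reciprocal of $\bar a$. Leibniz's rule and (4) give

$$\partial^nF(U)=\mathcal M(U)\,\partial^nU+\mathcal S(U). \tag{14}$$

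Here $\mathcal S$ is built by the same operations from $U,\dots,\partial^{n-1}U$. The operator $\mathcal M$ is a sum of compositions of averages $A_{j+n}$ and of multiplications by undifferentiated quantities such as those in (5). The number of its terms and factors does not depend on $n$.

Minkowski's inequality gives $\|A_k\|_{L^2\to L^2}\le(k+\frac12)^{-1}$. Hence $\|\mathcal M\|_{L^2\to L^2}\le\Gamma$, where $\Gamma$ depends on $M$ but not on $n$. Take $n(M)\ge\Gamma+2$.

The coefficients of $\mathcal M$ are Lipschitz in $U\in C^0$. Also, $\mathcal S$ and the derivatives of $F$ of order below $n$ are Lipschitz from $C^{n-1}$ to $C^0$. By (12), the left side of (13) is therefore at most $-2\|W\|^2+C\|W\|\,\|W\|_{C^{n-1}}$.

The embedding $H^n\subset C^{n-1}$ is compact. So for any $\varepsilon>0$, $\|W\|_{C^{n-1}}$ is bounded by $\varepsilon\|W\|+C_\varepsilon\|W\|_2$, and also by $\varepsilon\|W\|+C\|\Pi_{N_0}W\|$ when $N_0$ is large. ∎

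Because $\Pi_N$ is orthogonal, two orbits of (7), or two orbits of (11), that obey these bounds satisfy

$$\frac{d}{dt}\|W\|\le-\|W\|+C\min\big(\|W\|_2,\|\Pi_{N_0}W\|\big), \tag{15}$$

with constants independent of $N$. The same holds for the linearized equations.

**Lemma 2.** *Let $U$ be a smooth orbit of (7) on $t\ge0$ with $|P|,|\psi|\le M$. Then every $\partial^kU$ is bounded. For a complete orbit that has $|P|,|\psi|\le M$ and is bounded in every $C^k$, the bounds depend only on $k$ and $M$.*

*Proof.* In the first case we take suprema over $0\le t\le T$, and constants may depend on $U(0)$ but not on $T$. In the second we take suprema over all $t$. Backward characteristics stay in $[0,1]$, and $\partial^jU$ is damped along characteristics at the rate $j+1$. So each component satisfies

$$\sup|\partial^jU|\le\|\partial^jU(0)\|_\infty+\frac{\sup|\partial^jF|}{j+1}, \tag{16}$$

where the first term is absent in the complete case.

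The functions $a^{\pm1},\bar a^{\pm1},g,w,B,B_y$ are bounded in terms of $M$. Let $C_0=C_0(M)$ bound $|B|$ and $a/\bar a$, and fix any $k\ge4C_0$. Put

$$H=1+\sup|\partial^{k+1}w|,\qquad \vartheta=\frac1{k(k+1)}.$$

Since $\psi=A_0w_y$, we have $|\partial^k\psi|\le H/(k+1)$. Interpolation gives $\partial^jw=O(H^{j/(k+1)})$ and $\partial^j\psi=O(H^{j/k})$.

We claim that $\partial^jP=O(H^{j/k})$ for $j\le k$. If this holds below $j$, then the $i$-th derivatives of $a,\bar a,g$ are $O(H^{(i-1)/k})$ for $1\le i\le j$. Hence $\partial^jB_y=O(H^{j/k})$ by (8), and (16) proves the claim.

Next we show that $y\,\partial^kB_y=O(H^{1-\vartheta})$. In (8), a derivative falling on $a$, $\bar a$ or $g$ outside the average gains a factor $H^{-1/k}$. The remaining terms are handled by

$$y\,\partial^j\psi=\partial^jw-j\,\partial^{j-1}\psi=O(H^{j/k-\vartheta})\qquad(j\ge1),$$

$$y\,\partial^kA_2f=\partial^{k-1}f-(k+2)\,\partial^{k-1}A_2f=O(H^{1-1/k}).$$

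Now expand

$$\partial^{k+1}(Bw)=B\,\partial^{k+1}w+\sum_{j=1}^k\binom{k+1}{j}\partial^jB\;\partial^{k+1-j}w+\psi\,y\,\partial^kB_y .$$

The $j$-th term of the sum has exponent $\frac{j-1}{k}+\frac{k+1-j}{k+1}\le1-\vartheta$. So (16) gives $|\partial^kQ|\le C_0H/(k+1)+CH^{1-\vartheta}$. By (8),

$$|\partial^{k+1}w|\le|\partial^kQ|+\frac{C_0H}{k+1}+CH^{1-1/k}.$$

Thus $H\le H/2+CH^{1-\vartheta}$, which bounds $H$, and with it $U$ in $C^k$. ∎

Let $\mathcal A_M$ be the union of the complete orbits of (7) that are bounded in every $C^k$ and satisfy $\|U\|_\infty\le M$. By Lemma 2 it is a compact invariant subset of $C^\infty$.

**Lemma 3.** *A complete orbit with $\|U\|_\infty\le M$ that is bounded in $H^n$, $n\ge n(M)$, lies in $\mathcal A_M$. The orbits in $\mathcal A_M$ are real analytic in $(t,y)$, with uniform radius and bounds, up to and including $y=0$ and $y=1$. So is any $H^n$-bounded complete solution of*

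$$Z_t=LZ+F'(U)Z+\alpha U_t,\qquad \alpha\in\mathbb R, \tag{17}$$

*along such an orbit.*

*Proof.* By (14), $b=\partial^nU$ solves

$$b(t)=\int_{-\infty}^te^{(t-t')(L-n)}(\mathcal Mb+\mathcal S)(t')\,dt'.$$

The source $\mathcal S$ is bounded in $H^1$, and $\|\partial(\mathcal Mb)\|_2\le\Gamma\|\partial b\|_2+C\|b\|_2$. The semigroup contracts both $\|b\|_2$ and $\|\partial b\|_2$ at a rate at least $n+\frac12>\Gamma$. The integral equation is therefore a contraction on bounded $L^2$-valued functions. It is also a contraction on bounded $H^1$-valued functions, with the norm $\|b\|_2+\eta\|\partial b\|_2$ and $\eta$ small. Hence $U$ is bounded in $H^{n+1}$, and by iteration in every $C^k$.

For analyticity, fix $k$ and put $b^\sharp=\sum_{j=1}^kz^j\sup|\partial^jb|/j!$. Then

$$(bc)^\sharp\le c^\sharp\sup|b|+b^\sharp\sup|c|+b^\sharp c^\sharp,\qquad (A_jb)^\sharp\le b^\sharp,\qquad \Big(\int_0^yb\Big)^\sharp\le z(\sup|b|+b^\sharp).$$

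Exponentials and reciprocals are estimated by inserting $b^\sharp$ in their Taylor series. So there are $\varepsilon,C$, independent of $k$, such that $F(U)^\sharp\le C(z+U^\sharp)$ whenever $z+U^\sharp\le\varepsilon$.

By (16), the terms of $U^\sharp$ with $j\ge2C$ then contribute at most $(z+U^\sharp)/2$. The others contribute at most $C'z$, by Lemma 2. Hence $U^\sharp\le(2C'+1)z$. By continuity in $z$, this holds on an interval $[0,z_0]$ independent of $k$, which is analyticity in $y$.

Analyticity in $t$ follows from the abstract Cauchy–Kovalevskaya theorem [14], applied in convex complex neighbourhoods of $[0,1]$. Equation (17) has the same operator $\mathcal M$ and a bounded analytic source, so the same proof applies to it. ∎

We can now describe the dynamics, starting from the origin $U=0$, which is flat spacetime. Call an orbit *subcritical* if it tends to the origin.

**Theorem 1.** *Fix $n\ge2$.*

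*(a) For (7), and for (11) with any $N$, the origin attracts a ball whose radius $\rho_0$ is independent of $N$. The eigenvalues of (11) at the origin are $-1,\dots,-(N+1)$, each double.*

*(b) Let $U$ be a smooth orbit on $[0,T]$, and let $U_N(0)=\Pi_NU(0)$. For large $N$, $U_N$ exists on $[0,T]$ and $\sup_t\|U_N-U\|=O(N^{-k})$ for every $k$. If $U$ is subcritical, this holds with $T=\infty$.*

*Proof.* Part (a) follows from (12), from $\|F(U)\|\le C\|U\|^2$ near the origin, and from $L(1-y)^k=-(k+1)(1-y)^k$.

For (b), the error $E=U_N-U$ obeys

$$\frac d{dt}\|E\|\le(\Lambda-1)\|E\|+\|(1-\Pi_N)F(U)\|,$$

where $\Lambda$ is a local Lipschitz constant of $F$. The last term and $\|E(0)\|$ are tails of Legendre series of smooth functions, so they are $O(N^{-k})$. Gronwall's inequality settles finite $T$. For a subcritical orbit, the tails are uniform in $t$ by Lemma 2. At late times $\Lambda\le\frac12$ as long as $E$ is small, which closes the estimate. ∎

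A subcritical orbit decays like $e^{-t}$, so $\phi_r=e^t\psi/(\lambda_c\bar a)$ stays bounded up to the vertex of $\mathcal C$. At the other extreme, an orbit that approaches an apparent horizon leaves every bounded set, because $1-2m/r\ge1/g$. Theorem 1(b) applies to it on every earlier time interval.

Between these outcomes lies the critical regime. Consider a solution that is smooth for $0\le u<u_*$ and $0\le r\le R(u)$, with $R\to0$ as $u\to u_*$. We call it *Type I with constant $K$* if

$$R\,|\phi_r|\le K,\qquad\text{that is,}\qquad R^2\,\mathrm{Ric}(\partial_r,\partial_r)\le2K^2. \tag{18}$$

This is the rate of curvature growth in self-similar collapse, but no symmetry is assumed and $K$ is arbitrary. We normalize $R(0)=1$ and take $v=r-1$ on the initial cone.

It is not evident that (18) gives a bounded orbit. The rays could linger near $\mathcal C$, and then high derivatives would not be damped. The following identity excludes this. Put $\kappa=2m/(r-2m)$ and $z=-2rD\phi/\bar g$, and define a radial coordinate $\sigma\in[0,1]$ on each outgoing cone by

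$$\sigma_r=c(u)\,r^3g^2\exp\Big(-\int_0^r\frac{8m}{r^2}\,dr\Big),\qquad \sigma(u,0)=0,\qquad \sigma(u,R)=1.$$

**Lemma 4.** *Every smooth solution of (2) satisfies, for $r>0$,*

$$D\,\partial_v\ln\sigma_v=\frac{\bar g\lambda}{2r^2}\;\frac{\big((1+\kappa)w+2z\big)^2+3(\kappa-1)^2}{1+\kappa}\ \ge\ 0. \tag{19}$$

*Consequently, the map along ingoing rays from one outgoing cone to a later one is convex in the coordinate $\sigma$.*

*Proof.* Let a prime denote $-(2r/\bar g)D$, and let $\ell=\lambda/r$. Since $\kappa=r\bar g_r/\bar g$, Eq. (2) and the mass law give

$$w'=-\kappa w-z,\quad \kappa'=(1+\kappa)(z^2-\kappa),\quad \ell'=(\kappa-1)\ell,\quad r\kappa_r=(1+\kappa)(w^2-\kappa).$$

The operators $D$ and $\partial_v$ commute, and $r\partial_r\ln(\bar g/r)=\kappa-1$. Therefore

$$(\partial_v\ln\ell)'=\ell\big[r\kappa_r+(\kappa-1)^2\big]=\ell\big[(1+\kappa)w^2+1-3\kappa\big],$$

$$(\ell w^2)'=-\ell\big[(1+\kappa)w^2+2wz\big],\qquad \Big(\frac{\ell}{1+\kappa}\Big)'=\ell\,\frac{2\kappa-1-z^2}{1+\kappa}.$$

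By the definition of $\sigma$,

$$\partial_v\ln\sigma_v=\partial_v\ln\ell+2\ell w^2+\frac{4\ell}{1+\kappa}.$$

Add the three derivatives with weights $1,2,4$, and use $(1-3\kappa)(1+\kappa)+4(2\kappa-1)=-3(\kappa-1)^2$. This gives (19). Integrating it in $u$ shows that $\sigma_v(u_2,v)/\sigma_v(u_1,v)$ is nondecreasing in $v$ for $u_2>u_1$, which is the convexity. ∎

**Lemma 5.** *A Type I solution gives an orbit on $0\le t<\infty$ with $|P|,|\psi|\le C$. Along $\mathcal C$, with $s=-\ln R$,*

$$\int_0^s(1-\kappa)\,ds\ \ge\ \delta s-C. \tag{20}$$

*The constants $C$ and $\delta>0$ depend only on $K$.*

*Proof.* Put $x=r/R$ and $G=e^{K^2/2}$. From (2) and $|w|\le Kx$ we get

$$1\le\bar g\le g\le G,\qquad 2m/r\le K^2x^2/3.$$

Since $r^2\bar g_{rr}=gw^2-2(g-\bar g)$, we also have $|\bar g_{xx}|\le GK^2$. In particular, $\sigma_x/x^3$ lies between two positive constants that depend only on $K$.

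Rays obey $dx/ds=x-\bar g/\bar g_{\mathcal C}$. Those with $x\le1/(2G)$ thus reach the centre within one unit of $s$. So the rays that survive from $s$ to $s+1$ fill an interval $[\sigma_0,1]$ with $\sigma_0\ge\theta(K)>0$. They are carried onto $[0,1]$ by a convex map $\Phi$. The graph of $\Phi$ lies below its chord, so

$$1-\sigma\le(1-\theta)\big(1-\Phi(\sigma)\big).$$

Iterating, any ray that survives until $s_1$ satisfies

$$1-x(s)\le Ce^{-\delta(s_1-s)},\qquad 0\le s\le s_1. \tag{21}$$

Taking $s=0$ gives $t\ge\delta s_1-C$ at time $s_1$, so $t\to\infty$.

Along a ray, $d\ln\lambda/ds=-\bar g_x/\bar g_{\mathcal C}$, and $\lambda=1$ initially. Comparing with $\mathcal C$ and using (21),

$$|\ln\lambda-\ln\lambda_{\mathcal C}|\le GK^2\int_0^{s_1}(1-x)\,ds\le C.$$

Hence $a^{\pm1}$ and $x/y$ are bounded, and so is $\psi=w/y$. Then (8) bounds $B_y$, and (16) with $j=0$ and $P(0)=0$ bounds $P$.

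Finally, on $\mathcal C$ we have $d\ln(\lambda/R)/ds=1-\kappa$ and $\ln(\lambda/R)=t+O(1)$. This gives (20). ∎

Thus the past light cone of a Type I singularity always repels the rays inside it, and the mean of $2m/(r-2m)$ along it is below $1$. We obtain the finite-dimensionality of the dynamics.

**Theorem 2.** *For each $K$ there is $M$ such that (a) and (b) hold. Parts (c) and (d) hold for every $M$. Throughout, $n\ge n(M)$.*

*(a) Every Type I solution with constant $K$ approaches $\mathcal A_M$ in every $C^k$ as $t\to\infty$.*

*(b) There is $N_0$, depending only on $K$ and $n$, such that if two such solutions satisfy $\Pi_{N_0}(U-V)\to0$, then $U-V\to0$ in every $C^k$.*

*(c) The set $\mathcal A_M$ is compact, consists of analytic functions, and has finite fractal dimension in $H^n$.*

*(d) Let $U_N$ be complete orbits of (11), with $N\to\infty$, $\|U_N\|_\infty\le M$ and $\|U_N\|\le\rho$. A subsequence converges in $C^{n-1}$, locally uniformly in $t$, to an orbit in $\mathcal A_M$. If the $U_N$ are nonconstant cycles with bounded periods, the limit is a nonzero periodic orbit or fixed point, hence an analytic self-similar solution.*

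*Proof.* (a) By Lemmas 5 and 2 the orbit is precompact in $C^\infty$. Any limit of its time translates is a complete orbit, bounded in every $C^k$, with $|P|,|\psi|\le C(K)$. By Lemma 2 it lies in $\mathcal A_M$ for some $M=M(K)$.

(b) By (a), both orbits eventually obey the bounds of Lemma 1 with $\rho=\rho(K,n)$. Then (15) gives $\|U-V\|\to0$, and interpolation gives convergence in every $C^k$.

(c) Only the dimension remains. Let $S\subset\mathcal A_M$ have diameter at most $\varepsilon$. Fix an orbit $V$ starting in $S$, and let $T=\ln4$. For $U(0)\in S$, (15) and (7) show that $(U-V)/\varepsilon$ is bounded in $H^n$ on $[0,T]$, with time derivative bounded in $H^{n-1}$. These functions lie in a precompact subset of $C([0,T];L^2)$ that does not depend on $S$ or $\varepsilon$.

Cover that subset by $J$ sets of diameter $1/(4C)$, with $C$ as in (15). This divides $S$ into $J$ parts. By (15), the image of each part at time $T$ has diameter at most $\varepsilon/4+\varepsilon/4$. The flow maps $\mathcal A_M$ onto itself, so $\mathcal A_M$ is covered by $J^k$ sets of diameter $2^{-k}\operatorname{diam}\mathcal A_M$. Its dimension is at most $\log_2J$.

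(d) The derivatives $\partial_tU_N$ are bounded in $H^{n-1}$, and $1-\Pi_N\to0$ in norm as an operator from $H^n$ to $C^{n-1}$. By the Arzelà–Ascoli theorem, a subsequence converges to a complete orbit of (7) bounded in $H^n$. It lies in $\mathcal A_M$ by Lemma 3. A nonconstant cycle cannot enter the ball of Theorem 1(a). So (15) with $V=0$ gives $\rho_0\le C\sup_t\|U_N\|_2$, and the limit is nonzero. ∎

For example, the collapsing flat Friedmann solution is the fixed point

$$P=\frac1{4-2y}-\frac3{4-3y},\qquad Q=\frac{\sqrt3}{4-2y}+\frac{4\sqrt3}{(4-3y)^2}.$$

We turn to the limit cycle. We use two facts from the computer-assisted work [5], on which nothing above depends.

The first is its main result. There are constants $K_*=1.7227262011139\ldots$ and $\mu_*=0.1683070789634\ldots$, and an analytic solution with nonconstant $\phi$, with the following properties. It is given in null coordinates $u_\pm$ on a neighbourhood of the region $u_+\le u_-\le0$, $u_+<0$, with regular centre $u_+=u_-$. The map $u_\pm\mapsto e^{-2\pi\mu_*}u_\pm$ multiplies lengths by $e^{-K_*}$ and $\phi$ by $-1$.

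To place this solution in our phase space, take $v=u_-$, so that $v_c=u_+$, and write the radial metric as $-e^\gamma du_+du_-$. Along $u_-=0$ the product $r\lambda$ decreases strictly, since $\partial_{u_+}(r\lambda)=-e^\gamma/4$. It also tends to zero, since each echo multiplies it by $e^{2\pi\mu_*-2K_*}<1$. Hence $\lambda>0$ there. By Raychaudhuri's equation $e^{-\gamma}\lambda$ is nonincreasing in $u_-$, so $\lambda>0$ inside as well. We obtain a nonconstant orbit $U_*$ of (7) with

$$U_*(t+p)=\iota U_*(t),\qquad p=2\pi\mu_*,\qquad \Delta=2K_*.$$

From now on $M=\sup_t\|U_*\|_\infty$ and $n\ge n(M)$.

The second fact concerns the linearization. In the coordinates $u_\pm=-(1\pm\xi)e^{-\mu\tau}$, Ref. [5] encodes a solution in four functions $\omega=(\omega_1,\dots,\omega_4)$ of $\tau$ and $\xi\in[-1,1]$. They are formed from the metric and from first null derivatives of the metric and of $\phi$ (Eq. (8) there); negative $\xi$ carries the second null direction. They determine the solution up to a rescaling and a constant in $\phi$. The function $\omega_1$ is odd in $\xi$. Under $\tau\mapsto\tau+2\pi$, $\omega_4$ changes sign and the others are unchanged.

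The field equations are Eq. (11) of [5]. Dividing $\Omega_2^+,\Omega_3^+,\Omega_4^+$ and the even part of $\Omega_1^+$ by $\xi$ gives

$$\mathcal O\omega+\mu\mathcal N\omega+\mathcal Q(\omega)=0,\qquad (\mathcal O\omega)_i=\big(\partial_\tau+\mu(\xi+e_i)\partial_\xi+\mu\big)\omega_i. \tag{22}$$

Here $e_1=0$ and $e_2=e_3=e_4=1$. The operator $\mathcal N$ is a linear combination of the maps $b\mapsto(b(\xi)-b(-\xi))/\xi$, and $\mathcal Q$ is quadratic in $\omega(\tau,\pm\xi)$.

Let $X_{\beta_1,\beta_2}$ be the space of quadruples $\sum\omega_{jk}e^{ij\tau/2}T_k(\xi)$ with these symmetries and $\sum|\omega_{jk}|\beta_1^{|j|}\beta_2^k<\infty$, where $T_k$ are the Chebyshev polynomials. Put $X=X_{65/64,\,5/4}$. The solution $(\mu_*,\omega_*)$ lies in $\mathbb R\times X$. It is constructed by inverting the linearized operator and applying the contraction principle, after one linear condition has removed translations in $\tau$ ([5], Secs. 1.2, 1.3 and 4). The derivative of a contraction fixes no nonzero vector. So that construction gives the following statement, although it is not displayed there as a separate theorem:

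> **(RT)** The solutions $(\dot\mu,\dot\omega)$ of the linearized field equations at $(\mu_*,\omega_*)$ with $\dot\omega,\mathcal O\dot\omega\in X$ form a space of dimension at most one.

This concerns perturbations that are analytic in one prescribed complex domain. We need it for perturbations of finite regularity in our variables.

**Lemma 6.** *Let $Z$ be bounded in $H^n$, satisfy $Z(t+p)=\iota Z(t)$, and solve (17) along $U_*$. Then $\alpha=0$ and $Z$ is a multiple of $\partial_tU_*$.*

*Proof.* We map the pairs $(Z,\alpha)$ linearly and injectively into the space in (RT). Since $(\partial_tU_*,0)$ is one such pair, this proves the lemma.

By Lemma 3, $Z$ is analytic. The function $Y=Z-\alpha t\,\partial_tU_*$ solves the homogeneous linearized equation. On any bounded time interval it is therefore the derivative at $\varepsilon=0$ of a family $U_\varepsilon$ of smooth orbits through $U_*$.

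Each $U_\varepsilon$ gives a solution of Einstein's equations in the coordinates $u_\pm$. Its Taylor series at the centre is symmetric under $u_+\leftrightarrow u_-$, with $r$ odd and $\gamma,\phi$ even. Indeed, (7) can be solved for $U_y$, so the series is determined by the central values of $\lambda$ and $\phi$. The reflected series solves the same field equations with the same central values.

Set $\mu_\varepsilon=\mu_*(1+\varepsilon\alpha)$, form $\omega_\varepsilon$ as in [5], and let $(\dot\mu,\dot\omega)$ be the derivative at $\varepsilon=0$. It solves the linearized field equations. For $\xi\ge0$ we have

$$t=\mu_\varepsilon\tau-\ln(1+\xi),\qquad y=\frac{2\xi}{1+\xi}.$$

So the variation of $U$ at fixed $(\tau,\xi)$ is $Z+\alpha\ln(1+\xi)\,\partial_tU_*$, and $\dot\omega$ has the required periodicity. It is analytic on $0\le\xi\le1$ and on $-1\le\xi\le0$, and the symmetry makes the two Taylor series at $\xi=0$ agree. Hence $\dot\omega\in X'=X_{1,\beta}$ for some $1<\beta<5/4$. If $(\dot\mu,\dot\omega)=0$, then $\alpha=0$ and $Y=0$, so the map is injective.

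It remains to show that $\dot\omega$ and $\mathcal O\dot\omega$ lie in $X$. The operator $\mathcal B=\mu_*\mathcal N+\mathcal Q'(\omega_*)$ is bounded on $X$ and on $X'$. This is because the weighted $\ell^1$ norms are algebra norms, and $\|T_k/\xi\|\le C\|T_k\|$ for odd $k$ when $\beta_2>1$.

We claim that $\mathcal O^{-1}$ is compact on both spaces. On the $j$-th Fourier mode it acts by

$$b\mapsto\int_0^\infty e^{-(\mu_*+ij/2)s}\;b\big(-e_i+e^{-\mu_*s}(\xi+e_i)\big)\,ds.$$

The affine map in the argument contracts towards an interior point of the Bernstein ellipse of parameter $\beta_2$. It therefore sends the ellipse of parameter $\beta_2(1+c\min(s,1))$ into that ellipse. By Parseval's identity and the Cauchy–Schwarz inequality, composition with it is a compact operator on the weighted Chebyshev space, of norm $O(1+s^{-1/2})$. It is norm continuous in $s>0$. The integral is thus compact, and its norm tends to zero as $|j|\to\infty$ by the Riemann–Lebesgue lemma. This proves the claim.

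So $1+\mathcal O^{-1}\mathcal B$ has index zero on both spaces. Since $X$ is dense in $X'$, passing from $X$ to $X'$ can only enlarge the kernel and only reduce the annihilator of the range. As the indices agree, neither changes. Consequently,

$$b\in X'\ \text{ and }\ (\mathcal O+\mathcal B)b\in X\quad\Longrightarrow\quad b,\ \mathcal Ob\in X. \tag{23}$$

Apply (23) first to $b=\partial_\tau\omega_*$. Then (22) shows that $(\xi+e_i)\partial_\xi\omega_{*i}$ belongs to $X$. The term multiplying $\dot\mu$ in the linearization of (22) is therefore in $X$, and (23) applies to $b=\dot\omega$. ∎

**Theorem 3.** *For all sufficiently large $N$, the Galerkin system (11) has a periodic orbit with $U_N(t+p_N)=\iota U_N(t)$ and*

$$|p_N-p|+\sup_t\|U_N(p_Nt)-U_*(pt)\|\le Ce^{-cN}.$$

*It is isolated among the cycles with this symmetry and nearby period. Its echoing period (9) satisfies*

$$|\Delta_N-2K_*|\le Ce^{-cN},\qquad 2K_*=3.445452402227\ldots$$

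*Proof.* Put $V_0=\Pi_NU_*$. We seek a number $\alpha$ and a function $V$ with values in the range of $\Pi_N$ such that $V(t+p)=\iota V(t)$ and

$$(1-\alpha)V_t-LV-\Pi_NF(V)=0,\qquad \int_0^p(V-V_0,\partial_tU_*)_{L^2}\,dt=0. \tag{24}$$

Since $U_*$ is analytic, the residual at $(V_0,0)$ is $O(e^{-cN})$. The linearization there is

$$Z_t-LZ-\Pi_NF'(V_0)Z-\alpha\,\partial_tV_0=\mathcal R,\qquad \int_0^p(Z,\partial_tU_*)_{L^2}\,dt=\nu.$$

We claim that, uniformly for large $N$,

$$\sup_t\|Z\|+|\alpha|\le C\big(\sup_t\|\mathcal R\|+|\nu|\big). \tag{25}$$

The linearized form of (13), together with periodicity, gives

$$\sup_t\|Z\|\le C\big(\sup_t\|Z\|_2+|\alpha|+\sup_t\|\mathcal R\|\big). \tag{26}$$

If (25) failed, there would be a sequence with $N\to\infty$, $\sup_t\|Z\|+|\alpha|=1$ and $\mathcal R,\nu\to0$. As in Theorem 2(d), a subsequence converges in $C^{n-1}$ to an $H^n$-bounded solution $(Z,\alpha)$ of (17). By (26) the limit is nonzero. By Lemma 6 and the integral condition it is zero. This contradiction proves (25).

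The linearized problem is a periodic system of ordinary differential equations with one extra unknown and one extra condition. It has index zero, so (25) makes it invertible. Markov's inequality bounds $L$ by $CN^2$ on polynomials of degree $N$, so the inverse has norm $O(N^2)$ into functions that are $C^1$ in $t$. In that norm the second derivative of (24) is bounded uniformly in $N$.

Since $N^4e^{-cN}\to0$, the Newton–Kantorovich theorem gives a locally unique solution of (24) at distance $O(N^2e^{-cN})$ from $(V_0,0)$. Set $U_N(t)=V((1-\alpha)t)$ and $p_N=p/(1-\alpha)$, and decrease $c$. The estimate for $\Delta_N$ follows from (9). ∎

The picture proposed in [6] thus holds in scale-following variables. The truncations have an attracting origin and a limit cycle, the cycle converges to Choptuik's solution, and every Type I collapse is governed by finitely many modes. We make no claim about the Hermite system of [6] itself, and our bounds on the required order $N$ are not explicit. We have also not shown that every threshold solution is of Type I, or that it approaches the cycle $U_*$. For Type I solutions, Theorem 2 reduces this question of universality to the dynamics on the finite-dimensional sets $\mathcal A_M$.
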